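\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. (#2).}}

\title{Gaussian Fluctuations at the Spectral Edge of Erd\H os--R\'enyi Graphs down to the Critical Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the second largest and the smallest adjacency eigenvalue of $G(n,d/n)$ for $(b_*+\varepsilon)\log n\le d\le n^{o(1)}$, where $b_*=1/(\log 4-1)$. Both are asymptotically Gaussian on the scale $\sqrt{2/n}$, and both are driven by the number of edges. This was previously known for $n^{\varepsilon}\le d\le n^{1/3-\varepsilon}$. The constant $b_*$ is optimal, since below it the edge statistics are Poissonian. We also show that the variance has a different threshold: it is $(2+o(1))/n$ above $2b_*\log n$, and much larger between $b_*\log n$ and $2b_*\log n$.

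The proof has two ingredients: (1) resolvent estimates at the edge, obtained from a Bennett-type inequality for sparse quadratic forms through the multigraph moment expansion of He, Wang and Zhu; (2) a noise sensitivity estimate for the eigenvectors at the edge, which removes the need to locate the edge.
\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of the Erd\H os--R\'enyi graph $G(n,p)$, let $d=np$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$. The eigenvalues $\lambda_2$ and $\lambda_n$ control the expansion of the graph. Their first-order behavior changes at $d=b_*\log n$, where
\[
b_*:=\frac1{\log 4-1}\approx 2.59 .
\]
Above this value, $\lambda_2$ and $-\lambda_n$ equal $(2+o(1))\sqrt d$. Below it, vertices of degree larger than $2d$ create outliers \cite{ADK21,TY}.

The fluctuations of these eigenvalues are known in three ranges. They follow the Tracy--Widom law for $d\ge n^{1/3+\varepsilon}$ \cite{EKYY,LS}. They are Gaussian for $n^{\varepsilon}\le d\le n^{1/3-\varepsilon}$ \cite{HLY,HK}. Below $b_*\log n$ they are described by a Poisson process \cite{ADK23}. The Gaussian results expand the position of the edge in powers of $1/d$ until the error is below $n^{-1/2}$, and a bounded number of terms suffices only when $d$ is a power of $n$. One range is therefore left open, and it contains all polylogarithmic degrees above the threshold:

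\begin{center}
\textit{What is the law of $\lambda_2$ and $\lambda_n$ when $d$ exceeds $b_*\log n$\\ but grows more slowly than every power of $n$?}
\end{center}

In this paper, we answer this question whenever $d/\log n$ stays away from $b_*$.

\medskip
\noindent{\bf Notations:} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_1$ for the trace norm. For a random variable, $\|Y\|_{L_r}=(\E|Y|^r)^{1/r}$. The standard basis is $(e_i)$, the all-ones vector is $\one$, and $\be=\one/\|\one\|$. The degree of vertex $i$ is $d_i$, and $\bar d=\frac1n\sum_i d_i$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ for large $n$, where $C$ may depend on the constants $\varepsilon,c_0$ fixed in Section~\ref{sec:setting}. Finally, $Y_n=o_{\Prob}(a_n)$ means that $Y_n/a_n\to0$ in probability.

\subsection{Gaussian fluctuations}

\begin{theorem}\label{thm:clt}
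Assume that $d=n^{o(1)}$ and $\liminf d/\log n>b_*$. Then there are deterministic numbers $a_n^\pm$ such that
\begin{equation}\label{eq:main}
\lambda_2=a_n^++\frac{\bar d-d}{\sqrt d}+o_{\Prob}(n^{-1/2}),\qquad
-\lambda_n=a_n^-+\frac{\bar d-d}{\sqrt d}+o_{\Prob}(n^{-1/2}).
\end{equation}
In particular, $\sqrt{n/2}\,(\lambda_2-a_n^+,\,-\lambda_n-a_n^-)$ converges in distribution to $(g,g)$, where $g\sim N(0,1)$. One may take $a_n^+$ and $a_n^-$ to be medians of $\lambda_2$ and $-\lambda_n$.
\end{theorem}

The linear term in \eqref{eq:main} is the first-order variation of $2\sqrt{\bar d}$. Together with \cite{HK}, Theorem~\ref{thm:clt} gives Gaussian fluctuations throughout $(b_*+\varepsilon)\log n\le d\le n^{1/3-\varepsilon}$. By \cite{ADK23} and \cite{LS}, neither $b_*$ nor $1/3$ can be improved. The following is immediate from \eqref{eq:main}.

\begin{coro}
Under the assumptions of Theorem~\ref{thm:clt}, the expansion parameter $\lambda_*=\max\{\lambda_2,-\lambda_n\}$ satisfies $\sqrt{n/2}\,(\lambda_*-\max\{a_n^+,a_n^-\})\to N(0,1)$ in distribution. Moreover, $\lambda_2+\lambda_n=a_n^+-a_n^-+o_{\Prob}(n^{-1/2})$.
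\end{coro}

\subsection{A second threshold for the variance}

Just above $b_*\log n$, outliers are unlikely, but they are still likely enough to dominate the variance.

\begin{theorem}\label{thm:var}
Assume that $d=n^{o(1)}$, and let $\lambda$ be $\lambda_2$ or $-\lambda_n$.
\begin{itemize}
\item[(a)] If $\liminf d/\log n>2b_*$, then $\Var\big(\lambda-\bar d/\sqrt d\,\big)=o(1/n)$. In particular, $n\Var\lambda\to2$.
\item[(b)] If $d/\log n\to b\in(b_*,2b_*)$, then $n\Var\lambda\to\infty$.
\end{itemize}
\end{theorem}

Here is the idea of the proofs. If $u$ is the unit eigenvector of $\lambda_2$, then adding the edge $ij$ should change $\lambda_2$ by about
\[
2u_iu_j+(u_i^2+u_j^2)/\sqrt d .
\]
The average of the second term produces the linear term in \eqref{eq:main}. The first term is $\sqrt d$ times larger, so the Efron--Stein inequality can only give a variance of order $d/n$. However, the exact variance formula involves the overlap of $u$ with the eigenvector $u'$ of a graph in which each pair is resampled with probability $t$. It is enough to show that $\int_0^1\E\langle u,u'\rangle^2\,dt=o(1/d)$. For a regularized version of $uu^T$ we bound the integrand by $C/(td^{3/2})$. This requires an expansion of fixed order only, however slowly $d$ grows within our range.

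\medskip
\noindent{\bf Organization:} Section~\ref{sec:old} discusses earlier work. Section~\ref{sec:proof} states three key lemmas and derives both theorems from them. The resolvent estimates are proved in Section~\ref{sec:resolvent}, and the perturbation and noise sensitivity estimates in Section~\ref{sec:noise}.

\section{Previous results and comparison}\label{sec:old}

\paragraph{Edge fluctuations for polynomial degree}
Erd\H os, Knowles, Yau and Yin \cite{EKYY} proved Tracy--Widom fluctuations for $d\ge n^{2/3+\varepsilon}$, and Lee and Schnelli \cite{LS} reached $n^{1/3+\varepsilon}$. Huang, Landon and Yau \cite{HLY} found the transition to Gaussian behavior and treated $n^{2/9}\ll d\ll n^{1/3}$. The closest result to ours is that of He and Knowles \cite{HK}. For $n^\varepsilon\le d\le n^{1/3-\varepsilon}$, they show that all nontrivial eigenvalues away from zero are governed by the total degree. For $d\ge n^\varepsilon$, Lee \cite{Lee} studied higher-order random corrections, and Huang and Yau \cite{HY} recovered the Tracy--Widom law after subtracting such corrections.

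\paragraph{Logarithmic degree}
He, Knowles and Marcozzi \cite{HKM} proved a local law for $d\ge C\log n$. Alt, Ducatez and Knowles proved complete delocalization above $b_*\log n$ \cite{ADK22} and Poisson statistics below it \cite{ADK23}. In this range the error terms in the local laws, and in the location of the edge \cite{ADK21,TY}, are far larger than $n^{-1/2}$. Recent progress on sparse graphs includes the Bernoulli flow of Henheik and Knowles \cite{HeK} and bulk universality for regular graphs \cite{BH,HHW}. We know of no earlier limit law for $\lambda_2$ or $\lambda_n$ in the range of Theorem~\ref{thm:clt}.

\paragraph{Quadratic forms of sparse vectors}
He, Wang and Zhu \cite{HWZ}, building on \cite{HKM,SS}, expand the moments of a sparse quadratic form over multigraphs. They keep a factor $p$ for every vertex and sum along a spanning subgraph. Optimizing over the number of vertices then gains logarithmic factors, as in Bennett's inequality. Our Lemma~\ref{lem:bennett} is this argument for nonnegative Bernoulli forms. The logarithmic gain makes the fluctuating part of every Schur complement $o(1)$ at $d\asymp\log n$, apart from the degree of the deleted vertex. This is how we reach the constant $b_*$.

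\paragraph{Technical novelty and borrowed ideas}
The link between small variance and noise sensitivity is due to Chatterjee \cite{Cha}. It was used for eigenvectors in \cite{BLZ,BL}, where variance bounds are an input and noise sensitivity is the conclusion. We argue in the opposite direction. The regularized eigenvalue is a barrier in the spirit of \cite{BSS}. Lemma~\ref{lem:res} follows the scheme of \cite{HKM,ADK22}, and we prove it because we need a particular form at real energies.

The main new step is Lemma~\ref{lem:state}(b). We compute both the overlap and the trace of the regularized eigenprojection by deleting a vertex. Essentially the same unknown coefficient appears in the two computations and cancels, so we never need its value.

\medskip
Our results have limits. They concern $\lambda_2$ and $\lambda_n$ only, the centering is not explicit, and the window $d=(b_*+o(1))\log n$ is not covered. We also do not prove that the gaps between the top eigenvalues have Airy statistics, as they do for $d\ge n^\varepsilon$ \cite{HY}.

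\section{Proofs of Theorem \ref{thm:clt} and Theorem \ref{thm:var}}\label{sec:proof}

\subsection{Setting and key lemmas}\label{sec:setting}

Let $h(\alpha)=\alpha\log\alpha-\alpha+1$, so that $h(2)=1/b_*$. Fix $\varepsilon\in(0,\frac14)$ and $c_0\in(0,\frac1{20})$ with $d\,h(2-2\varepsilon)\ge(1+c_0)\log n$ for large $n$. Chernoff's bound gives
\begin{equation}\label{eq:deg}
\Prob\big(\mathrm{Bin}(n,p)\ge(2-\varepsilon)d-1\big)\le n^{-1-c_0}.
\end{equation}
For Theorem~\ref{thm:var}(a), we choose $\varepsilon,c_0$ so that \eqref{eq:deg} holds with $n^{-2-c_0}$. Set
\[
\delta=c_0/100,\qquad \eta=n^{-4/5},\qquad \omega=n^{\delta-1}/\eta=n^{\delta-1/5}.
\]
Since $d=n^{o(1)}$, any fixed power of $d$ is smaller than any fixed positive power of $n$.

The definitions below apply to graphs on $N\in\{n-1,n\}$ vertices, with the same $p,d,\eta$. Fix a sign $\varsigma\in\{\pm1\}$ and put $H=\varsigma A/\sqrt d$. By \cite[Theorem 5.2]{LR}, if $d\ge\log n$ then for every $D>0$ there is $C$ such that $\|A-\E A\|\le C\sqrt d$ with probability at least $1-N^{-D}$. We may thus fix $C_0\ge2$ such that, with probability at least $1-n^{-11}$,
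\begin{equation}\label{eq:norm}
\|A-p\one\one^T\|\le C_0\sqrt d .
\end{equation}

Assume \eqref{eq:norm}. Then $H$ has one eigenvalue $\varsigma\sqrt d+O(1)$, which we call trivial, and its other eigenvalues lie in $[-C_0,C_0]$. Let $\mu$ be the largest nontrivial eigenvalue. For $N=n$, the number $\sqrt d\,\mu$ is $\lambda_2$ if $\varsigma=1$, and $-\lambda_n$ if $\varsigma=-1$. For $E\in I:=[\mu+\eta/2,\,3C_0]$, define
\[
R=R(E)=(E-H)^{-1},\qquad |R|=(R^2)^{1/2},\qquad \Psi=|R|^3,\qquad s=\tfrac1N\tr R .
\]
Since $\|(H-\varsigma Np/\sqrt d)\be\|\le C_0$, the projection of $\be$ on the nontrivial eigenvectors has norm $O(d^{-1/2})$. Hence the trivial eigenvector has entries $O(d^{-1/2})$. It is the only direction in which $R$ can be negative, so
\begin{equation}\label{eq:basic}
\|R\|\le\frac2\eta,\qquad R_{ii}\ge\frac1{8C_0},\qquad \tr\Psi\gtrsim n,\qquad
\big\|R-|R|\big\|_1+\|R^3-\Psi\|_1\lesssim d^{-1/2}.
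\end{equation}
Let $m(E)=\frac12\big(E-\sqrt{(E^2-4)_+}\big)$.

\begin{lemma}[Resolvent estimates]\label{lem:res}
There is a constant $C_1$ such that the following holds with probability $1-O(n^{-10})$. If $\max_id_i\le(2-\varepsilon)d$, then \eqref{eq:norm} holds and, for all $E\in I$ and $i\ne j$,
\begin{itemize}
\item[(a)] $R_{ii}\le C_1$ and $|R_{ij}|\le C_1d^{-1/2}$;
\item[(b)] $\sum_k(R_{kk}-s)^2\le C_1n/d$, $\ |s+s^{-1}-E|\le C_1d^{-1/2}$ and $|s-m(E)|\le C_1d^{-1/4}$;
\item[(c)] $((R^2)_{ii})^2\le C_1(\Psi_{ii}/\log d+\log^8d)$;
\item[(d)] $\Psi_{ii}\le n^{\delta-1}\tr\Psi$.
\end{itemize}
\end{lemma}

Call a graph \emph{good} if $\max_id_i\le(2-\varepsilon)d$ and \eqref{eq:norm} and (a)--(d) hold. This property does not depend on the labeling of the vertices, and it fails with probability $O(n^{-c_0})$. For a good graph, (a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:R2}
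|R|_{ii}\lesssim1,\qquad (R^2)_{ii}\lesssim\min\{\eta^{-1},\Psi_{ii}^{1/2}\}.
\end{equation}

We now regularize $\mu$. The function $f(E)=\tr R(E)^2$ has derivative $-2\tr R^3<0$ on $(\mu,3C_0]$, and $f(3C_0)\le n$. For a good graph, define $F\in(\mu,3C_0)$, $\tau$ and $\rho$ by
\[
f(F)=\eta^{-2},\qquad \tau=\tr\Psi(F),\qquad \rho=\Psi(F)/\tau .
\]
For other graphs, put $F=0$ and $\rho=0$. For a good graph, $\rho$ is positive semidefinite with trace one. From $\|R\|^2\le\tr R^2\le\|R\|\tr|R|$ and $(\tr R^2)^2\le\tr|R|\cdot\tr\Psi$, we get
\begin{equation}\label{eq:F}
\eta\le F-\mu\lesssim n^{-3/5},\qquad \tau\gtrsim n^{11/5},\qquad \rho_{ii}\le n^{\delta-1},\qquad \be^T\rho\be\lesssim 1/d .
\end{equation}
Also $\|\rho-R(F)^3/\tau\|_1\le n^{-2}$. If $|E-F|\le\eta/4$, then $E\in I$ and
\begin{equation}\label{eq:cont}
\Psi(E)=\big(1+O(|E-F|/\eta)\big)\Psi(F),\qquad |R_{ii}(E)-R_{ii}(F)|\lesssim|E-F|/\eta,
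\end{equation}
where the factor in front of $\Psi(F)$ is a symmetric matrix commuting with $H$.

\begin{lemma}[Adding an edge]\label{lem:edge}
Let $A^-$ and $A^+$ be good graphs, where $A^+$ is obtained from $A^-$ by adding the edge $ij$. With $\rho$ and $R=R(F^-)$ computed from $A^-$,
\[
F^+-F^-=\frac{2\varsigma\rho_{ij}}{\sqrt d}+\frac{\rho_{ii}R_{jj}+\rho_{jj}R_{ii}}d+O\Big(\frac{\rho_{ii}+\rho_{jj}}{d\log d}+n^{-11/10}\Big).
\]
\end{lemma}

For $t\in[0,1]$, let $A'$ be obtained from $A\sim G(n,p)$ by resampling each pair independently with probability $t$. Quantities computed from $A'$ carry a prime. Put $X=F-\bar d/d$.

\begin{lemma}[Noise sensitivity]\label{lem:state}
The following statements hold.
\begin{itemize}
\item[(a)] $\E(n\rho_{11})^4\lesssim1$. Moreover, $R_{11}(F)\to1$ and $F\to2$ in probability.
\item[(b)] $\E\tr(\rho\rho')\lesssim 1/(td^{3/2})$, uniformly in $t\in(0,1]$.
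\item[(c)] Let $\chi_n:\mathbb R\to[0,1]$ be $\sqrt{nd}$-Lipschitz. Put $\Theta=\one(A\text{ is good})\chi_n(X)$ and $V_i=\Theta\,(n\rho_{ii}-1)$. Then $\E V_1V_1'\to0$ for each fixed $t>0$.
\end{itemize}
\end{lemma}

The proofs of these three lemmas are deferred to Sections~\ref{sec:resolvent} and~\ref{sec:noise}.

\subsection{The variance estimate}

\begin{lemma}\label{lem:Y}
Let $Y=\one(A\text{ is good})\,\varphi\big(\sqrt{nd}\,(X-a)\big)$. Then $\Var Y\to0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\varphi=\arctan$, and $a=a_n$ is any deterministic sequence;
\item[(ii)] $\varphi(x)=x$, $a=0$, and $\liminf d/\log n>2b_*$.
\end{itemize}
\end{lemma}

\begin{proof}
\step1{The variance formula}
For a family $U=(U_{ij})_{i<j}$ of functions of the graph, set
\[
\tn U^2=p\sum_{i<j}\int_0^1\E[U_{ij}(A)U_{ij}(A')]\,dt=p\sum_{i<j}\sum_S\frac{\widehat U_{ij}(S)^2}{|S|+1}.
\]
Here $\widehat U_{ij}(S)$ are the coefficients in the orthonormal $p$-biased Fourier--Walsh basis. Thus $\tn\cdot$ is a norm, and $\tn U^2\le p\sum_{i<j}\E U_{ij}^2$. Let $A^\pm$ be $A$ with the edge $ij$ present or absent, and let $D_{ij}Y=Y(A^+)-Y(A^-)$. The same expansion gives $\Var Y=(1-p)\tn{DY}^2$.

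\step2{Approximate the differences}
Use the notation of Lemma~\ref{lem:state}(c) with $\chi_n(x)=\varphi'(\sqrt{nd}(x-a))$, and put
\[
U_{ij}=2\varsigma\sqrt n\,\Theta\rho_{ij},\qquad W_{ij}=\frac{V_i+V_j}{\sqrt{nd}},\qquad Z_{ij}=D_{ij}Y-U_{ij}-W_{ij}.
\]
We claim that $p\sum_{i<j}\E Z_{ij}^2\to0$. Note that $p\binom n2\le nd$. If neither of $A^\pm$ is good, then $Z_{ij}=0$.

Suppose that exactly one of $A^\pm$ is good. Then either one of them lies in the exceptional event of Lemma~\ref{lem:res}, or $i$ or $j$ has degree at least $(2-\varepsilon)d-1$ in $A^-$. By \eqref{eq:deg}, this has probability $O(n^{-10}/p+n^{-1-c_0})$, with $n^{-2-c_0}$ in case (ii). We have $Z_{ij}^2\lesssim1$ in case (i). In case (ii), $Z_{ij}^2\lesssim nd$ because $|X|\lesssim1$ for good graphs. The total contribution is $O(d^2n^{-c_0})$.

Suppose that both are good. Then $|D_{ij}X|\lesssim n^{\delta-1}$ by Lemma~\ref{lem:edge}, and so $Z_{ij}^2\lesssim dn^{2\delta-1}$. The event that $ij$ is an edge of $A$ therefore contributes $O(nd\cdot p\cdot dn^{2\delta-1})=o(1)$. If $ij$ is not an edge, then $A=A^-$. Lemma~\ref{lem:edge}, the identity $D_{ij}(\bar d/d)=2/(nd)$ and Taylor's formula for $\varphi$ give
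\[
|Z_{ij}|\lesssim\frac{n\rho_{ii}+n\rho_{jj}}{\sqrt{nd}}\Big(|R_{ii}-1|+|R_{jj}-1|+\frac1{\log d}\Big)+n^{-11/20}.
\]
The bracket is bounded and tends to zero in probability, and $n\rho_{ii}$ is bounded in $L_4$, by Lemma~\ref{lem:state}(a). The claim follows from the Cauchy--Schwarz inequality.

\step3{Conclusion}
We have $2\sum_{i<j}\rho_{ij}\rho'_{ij}\le\tr(\rho\rho')$, $0\le\tr(\rho\rho')\le1$ and $0\le\Theta\le1$. By Lemma~\ref{lem:state}(b),
\[
\tn U^2\le2d\int_0^1\E\tr(\rho\rho')\,dt\lesssim d\int_0^1\min\Big\{1,\frac1{td^{3/2}}\Big\}dt\lesssim\frac{\log d}{\sqrt d}.
\]
The form $(V,V_*)\mapsto\E V(A)V_*(A')$ is positive semidefinite, so exchangeability gives $\tn W^2\le2\int_0^1\E V_1V_1'\,dt$. This tends to zero by Lemma~\ref{lem:state}(a), (c) and dominated convergence. Hence $\tn{DY}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Apply Lemma~\ref{lem:Y}(i) with $a$ a median of $X$. Both $\Prob(Y\ge0)$ and $\Prob(Y\le0)$ are at least $1/2$, so $\Var Y\to0$ forces $Y\to0$ in probability. Thus $X-a=o_{\Prob}((nd)^{-1/2})$. By \eqref{eq:F},
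\[
\sqrt d\,\mu=\sqrt d\,(a+1)+\frac{\bar d-d}{\sqrt d}+o_{\Prob}(n^{-1/2}).
\]
The two choices of $\varsigma$ give \eqref{eq:main}. Since $n\bar d/2\sim\mathrm{Bin}(\binom n2,p)$, the variable $\sqrt{n/(2d)}\,(\bar d-d)$ converges to $N(0,1)$. The limit has the unique median $0$, so $a_n^\pm$ may be replaced by medians. \qed

\subsection{Proof of Theorem \ref{thm:var}}

(a) Let $\widetilde X=\lambda/\sqrt d-\bar d/d$. For a good graph, $\widetilde X=X+O(n^{-3/5})$. Under \eqref{eq:norm} we have $|\widetilde X|\lesssim1$, and always $|\widetilde X|\le2n$. The graph now fails to be good with probability $O(n^{-1-c_0})$. With $Y$ as in Lemma~\ref{lem:Y}(ii),
\[
\E\big(\widetilde X-Y/\sqrt{nd}\big)^2\lesssim n^{-6/5}+n^{-1-c_0}+n^{-9}=o(1/(nd)).
\]
Hence $\Var(\sqrt d\,\widetilde X)=o(1/n)$, while $\Var(\bar d/\sqrt d)=(2+o(1))/n$.

\medskip
(b) Choose $\alpha>2$ with $bh(\alpha)<2$. Then choose $E\in(2,3)$ with $E<\alpha m(E)$, and let $k=\lceil\alpha d\rceil$. Delete vertex $1$, and mark the quantities of the remaining graph with a hat. By interlacing and Lemma~\ref{lem:state}(a), with probability $1-o(1)$ this graph is good and $\hat\mu+\eta<E$. Condition on such a graph and on the independent event $d_1=k$. The neighbors of vertex $1$ then form a uniform $k$-set. If $x=(H_{l1})_{l\ne1}$, then Lemma~\ref{lem:res}(b) and \eqref{eq:R2} give
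\[
\E\big|x^T\hat R(E)x-(k/d)\hat s(E)\big|\lesssim d^{-1/2}+dn^{-1/10}.
\]
With conditional probability $1-o(1)$, the Schur complement $E-x^T\hat Rx$ is therefore negative. In that case $E-H$ has one more negative eigenvalue than $E-\hat H$, so $\lambda>E\sqrt d$.

Let $\mathcal B_i=\{d_i=k,\ \lambda>E\sqrt d\}$. By Stirling's formula, $\Prob(\mathcal B_i)=n^{-bh(\alpha)+o(1)}$. For $i\ne j$,
\[
\Prob(\mathcal B_i\cap\mathcal B_j)\le\Prob(\mathrm{Bin}(n-2,p)\ge k-1)^2\le n^{-2bh(\alpha)+o(1)}.
\]
Since $bh(\alpha)>1$, Bonferroni's inequality gives $\Prob(\lambda>E\sqrt d)\ge n^{1-bh(\alpha)+o(1)}\gg1/n$. As $\lambda/\sqrt d\to2$ in probability, we conclude that $n\Var\lambda\to\infty$. \qed

\section{Proof of Lemma \ref{lem:res}}\label{sec:resolvent}

\subsection{Bennett-type inequalities}

\begin{lemma}\label{lem:bennett}
Let $\xi_k$ be independent $\mathrm{Ber}(p)$ variables.
\begin{itemize}
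\item[(i)] If $0\le b_k\le M$ and $p\sum_kb_k\le B\le u$, then $\Prob(\sum_kb_k\xi_k\ge u)\le(eB/u)^{u/M}$.
\item[(ii)] Let $b_{kl}=b_{lk}\in[0,M]$ and $b_{kk}=0$. Suppose that $p\max_k\sum_lb_{kl}\le\Delta M$ and $p^2\sum_{k,l}b_{kl}\le\Delta M$, where $0<\Delta<1$. Then for every integer $r\ge1$,
\[
\E\Big(\sum_{k,l}b_{kl}\xi_k\xi_l\Big)^r\le eM^r\Big(\frac{4r}{e\log(1/\Delta)}\Big)^{2r}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Chernoff's bound. For (ii) we use the expansion of \cite{HWZ}. Group the terms of the $r$-th power by the partition of the $2r$ positions according to equal indices. A partition with $v$ blocks defines a multigraph with $v$ vertices and $r$ edges, and each vertex carries one factor $p$. Only multigraphs without loops contribute, and these have $c\le v/2$ components.

Choose a spanning forest, which has $v-c$ edges, and bound every other edge by $M$. In each tree, sum over the leaves one at a time, using the first hypothesis, until one edge remains. Sum over that edge using the second hypothesis. The partition thus contributes at most $M^r\Delta^{v-c}\le M^r\Delta^{v/2}$. There are at most $v^{2r}/v!$ partitions with $v$ blocks. The moment is therefore at most $eM^r\max_{v>0}v^{2r}\Delta^{v/2}$, and the maximum is attained at $v=4r/\log(1/\Delta)$.
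\end{proof}

\subsection{The resolvent at the edge}

Fix a vertex $i$. A hat refers to the graph with $i$ deleted, and its matrices and vectors are padded with zeros. Put $\xi_k=A_{ik}$ and $x=\varsigma\xi/\sqrt d$. The Schur complement formulas read
\begin{equation}\label{eq:schur}
\frac1{R_{ii}}=E-x^T\hat Rx,\qquad R_{ij}=R_{ii}(\hat Rx)_j\quad(j\ne i),\qquad R-\hat R=\frac{Re_ie_i^TR}{R_{ii}} .
\end{equation}
Differentiating the first one in $E$ gives
\begin{equation}\label{eq:schur3}
(R^2)_{ii}=R_{ii}^2(1+x^T\hat R^2x),\qquad (R^3)_{ii}=R_{ii}^2\,x^T\hat R^3x+\frac{((R^2)_{ii})^2}{R_{ii}} .
\end{equation}
If \eqref{eq:norm} holds, it also holds for the minor. By interlacing, $\hat\mu\le\mu$ and $\tr\hat\Psi\le\tr\Psi+1$, and \eqref{eq:basic} applies to $\hat R$ on $I$.

\step1{Concentration on a grid}
Let $\mathcal E=(3C_0-n^{-3}\mathbb Z)\cap[-C_0,3C_0]$, $K=2/\varepsilon$ and $K_1=K+1+8C_0(K+1)^2$. Fix $i$ and $E\in\mathcal E$, and condition on the minor. Suppose that $\hat R(E)$ exists and
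\begin{equation}\label{eq:hyp}
\max_{k,l}|\hat R_{kl}|\le K_1,\qquad \max_k(\hat R^2)_{kk}\le2(K_1+1)/\eta .
\end{equation}
Then $p\sum_l|\hat R_{kl}|\lesssim dn^{-1/10}$ and $p^2\sum_{k,l}|\hat R_{kl}|\lesssim d^2n^{-1/10}$. Apply Lemma~\ref{lem:bennett}(ii) with $\Delta=n^{-1/11}$ and $r=\lceil21\log n\rceil$, and Lemma~\ref{lem:bennett}(i) with $u$ a large constant. With conditional probability $1-O(n^{-20})$,
\begin{equation}\label{eq:c1}
\sum_{k\ne l}|\hat R_{kl}|\xi_k\xi_l+\max_j\sum_k|\hat R_{jk}|\xi_k\lesssim1 .
\end{equation}

Suppose also that $\sum_{k\ne i}(\hat R_{kk}-\hat s)^2\le C_2n/d$. The constant $C_2$ is fixed in Step 2, using only \eqref{eq:c1}. Apply Lemma~\ref{lem:bennett}(i) with $M=2K_1$, $B=\sqrt{C_2d}$ and $u=Cd/\log d$. For large $C$, since $d\ge\log n$, we obtain with the same probability
\begin{equation}\label{eq:c2}
\sum_k\xi_k|\hat R_{kk}-\hat s|\lesssim d/\log d .
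\end{equation}

Finally, let $b_k=\hat\Psi_{kk}^{1/2}$ and $M^2=\max\{\max_k\hat\Psi_{kk},\,n^{\delta/2-1}\tr\hat\Psi\}$. Then $p\sum_kb_k\le dn^{-\delta/4}M$, so $\sum_kb_k\xi_k\lesssim M$ with the same probability. As $|\hat\Psi_{kl}|\le b_kb_l$, this gives
\begin{equation}\label{eq:c3}
x^T\hat\Psi x\lesssim d^{-1}\max\big\{\max_k\hat\Psi_{kk},\ n^{\delta/2-1}\tr\hat\Psi\big\}.
\end{equation}

By a union bound, with probability $1-O(n^{-10})$, the bound \eqref{eq:norm} holds and \eqref{eq:c1}--\eqref{eq:c3} hold for all $i$ and $E\in\mathcal E$ that satisfy their hypotheses. We work on this event and assume $\max_id_i\le(2-\varepsilon)d$. The rest of the proof is deterministic.

\step2{The self-consistent equation}
Let $E\in\mathcal E\cap I$, and suppose that $\max_{k,l}|R_{kl}|\le K+1$. Then \eqref{eq:hyp} holds for every $i$, by \eqref{eq:schur} and \eqref{eq:basic}. From \eqref{eq:c1} we get $|R_{ij}|\lesssim d^{-1/2}$ for $j\ne i$, and hence $\hat R_{kk}=R_{kk}+O(1/d)$. With $\mathbf r=(R_{kk})_k$, a second use of \eqref{eq:c1} gives
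\[
1/R_{ii}=E-(A\mathbf r)_i/d+O(1/d).
\]
By \eqref{eq:norm}, $\|A\mathbf r/d-s\one\|^2\lesssim n/d$. Therefore $\sum_i(1/R_{ii}-(E-s))^2\lesssim n/d$. Each $R_{ii}$ is bounded above and below, so it follows that
\begin{equation}\label{eq:sce}
\sum_i(R_{ii}-s)^2\lesssim n/d,\qquad E=s+s^{-1}+O(d^{-1/2}).
\end{equation}
The first bound passes to the minors, and this fixes $C_2$. Since $\hat s=s+O(1/d)$, the bounds \eqref{eq:c1} and \eqref{eq:c2} now give
\begin{equation}\label{eq:profile}
1/R_{ii}=E-(d_i/d)\,s+O(1/\log d)\qquad\text{for all }i.
\end{equation}

\step3{Proof of (a) and (b)}
We show that $\max_{k,l}|R_{kl}|\le K$ on $\mathcal E\cap I$ by descending induction. At $E=3C_0$ we have $\|R\|\le1/4$. The map $R$ is $4\eta^{-2}$-Lipschitz on $I$. If the claim holds at all grid points above $E$, then Step 2 applies at these points and at $E$. By the Lipschitz bound, \eqref{eq:sce} holds on all of $[E,3C_0]$.

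It follows that $E\ge2-O(d^{-1/2})$. If $s(E)>1$, there is $E_1>E$ with $s(E_1)=1$. Then $E<E_1=2+O(d^{-1/2})$, and \eqref{eq:sce} gives $(s(E)-1)^2\lesssim d^{-1/2}$. In all cases $s(E)\le1+O(d^{-1/4})$, so $s=m(E)+O(d^{-1/4})$. By \eqref{eq:profile},
\[
1/R_{ii}\ge2-(2-\varepsilon)-o(1)\ge\varepsilon/2 .
\]
The off-diagonal entries are $O(d^{-1/2})$, so the induction closes. The Lipschitz bound extends (a), (b) and \eqref{eq:profile} to all of $I$.

\step4{Proof of (c)}
Let $\ell=(\log d)^{-2}$. We may assume $E+\ell\in I$, since otherwise $\|R\|\le1$. The function $m$ is $\frac12$-H\"older, so \eqref{eq:profile} gives $|R_{ii}(E)-R_{ii}(E+\ell)|\lesssim1/\log d$. Let $\nu$ be the spectral measure of $E-H$ at $e_i$, with the trivial eigenvalue removed. Then
\[
\int_{z\le\ell}\frac{\nu(dz)}z\le2\int\Big(\frac1z-\frac1{z+\ell}\Big)\nu(dz)\lesssim\frac1{\log d}.
\]
By the Cauchy--Schwarz inequality, $(R^2)_{ii}\lesssim(\Psi_{ii}/\log d)^{1/2}+\ell^{-2}$. This is (c).

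\step5{Proof of (d)}
Let $E\in\mathcal E\cap I$ and $\Psi_*=\max_k\Psi_{kk}\gtrsim1$. The entries of $R$, $R^2$ and $R^3$ are $O(1)$, $O(\Psi_*^{1/2})$ and $O(\Psi_*)$, respectively. Differentiating $\hat R_{kk}=R_{kk}-R_{ki}^2/R_{ii}$ twice therefore gives $\hat\Psi_{kk}\lesssim\Psi_*$. Insert (c) and \eqref{eq:c3} in \eqref{eq:schur3} and maximize over $i$:
\[
\Psi_*\lesssim\frac{\Psi_*}{\log d}+n^{\delta/2-1}\tr\Psi+\log^8d .
\]
Since $\tr\Psi\gtrsim n$, we get $\Psi_*\le\frac12n^{\delta-1}\tr\Psi$. Between neighboring grid points the eigenvalues of $\Psi$ change by a factor $1+o(1)$, so (d) holds on $I$. \qed

\section{Proofs of Lemma \ref{lem:edge} and Lemma \ref{lem:state}}\label{sec:noise}

\subsection{Proof of Lemma \ref{lem:edge}}

Let $a=\varsigma/\sqrt d$. On the interval $I$ of $A^-$,
\[
Q(E):=\frac{\det(E-H^+)}{\det(E-H^-)}=(1-aR_{ij})^2-a^2R_{ii}R_{jj}=1+O(1/d).
\]
Thus $H^+$ has no eigenvalue in $I$, and $\mu^+<\mu^-+\eta/2$. The functions $f^\pm(E)=\tr(E-H^\pm)^{-2}$ satisfy $f^+-f^-=-Q''/Q+(Q'/Q)^2$. Put $S=(R^2)_{ii}+(R^2)_{jj}$. Direct differentiation gives $|Q'|\lesssim|a|S$ and
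\[
-Q''=4a(1-aR_{ij})(R^3)_{ij}+2a^2\big((R^3)_{ii}R_{jj}+(R^3)_{jj}R_{ii}\big)+O(a^2S^2).
\]
By Lemma~\ref{lem:res}(a) and (c),
\begin{equation}\label{eq:fdiff}
f^+-f^-=4a\Psi_{ij}+\frac2d(\Psi_{ii}R_{jj}+\Psi_{jj}R_{ii})+O\Big(\frac{\Psi_{ii}+\Psi_{jj}}{d\log d}+\log^8d\Big).
\end{equation}
For $|E-F^-|\le\eta/4$, the right side is $O(n^{\delta-1}\tau)$, whereas $-(f^-)'(E)\gtrsim\tau$. So $f^+-\eta^{-2}$ changes sign within $O(n^{\delta-1})$ of $F^-$, which means that $|F^+-F^-|\lesssim n^{\delta-1}$. By \eqref{eq:cont},
\[
(f^+-f^-)(F^+)=f^-(F^-)-f^-(F^+)=2\tau(1+O(\omega))(F^+-F^-).
\]
Now use \eqref{eq:fdiff} at $F^+$, and move the spectral parameter to $F^-$ by \eqref{eq:cont}. After division by $2\tau$, the additional error is $O(\omega n^{\delta-1}+n^{-2})=O(n^{-11/10})$. \qed

\subsection{Deleting a vertex}

From now on $A\sim G(n,p)$ and the deleted vertex is $i=1$. If $\hat A$ is good, let $r_k=\hat R_{kk}(\hat F)$ and $\hat s=\hat s(\hat F)$. Otherwise set these to zero. Fix a smooth function $\psi$ on $\mathbb R$, with bounded derivatives and with values between two positive constants, such that $\psi(u)=1/u$ on $[1/(2C_1),16C_0]$. Define
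\[
T=\frac1d\sum_k\xi_kr_k,\qquad \gamma=\psi(\hat F-T).
\]
The objects $\hat F,\hat\rho,r_k,\hat s$ are independent of $\xi$.

\begin{lemma}\label{lem:cavity}
If $A$ and $\hat A$ are good, then $|F-\hat F|\lesssim n^{\delta-1}$. Moreover, there is a random variable $\Xi\ge0$ with $\|\Xi\|_{L_4}\lesssim n^{-10\delta}$ such that
\begin{gather}
\|\rho-\hat\rho\|_1+\sqrt n\,\|\rho e_1-\gamma\hat\rho x\|+\one(A\text{ is good})\,|R_{11}(F)-\gamma|\le\Xi,\label{eq:cav1}\\
-\Xi\le n\rho_{11}-n\gamma^2x^T\hat\rho x\le\frac{Cn\rho_{11}}{\log d}+\Xi .\label{eq:cav2}
\end{gather}
\end{lemma}

\begin{proof}
Assume first that both graphs are good, and put $P=n^{\delta-1}\tau$. By \eqref{eq:schur}, $\tr R-\tr\hat R=(R^2)_{11}/R_{11}$. Differentiating and using \eqref{eq:R2}, we get $|f-\hat f|\lesssim P$ for $|E-F|\le\eta/4$. As in the previous proof, this implies $|F-\hat F|\lesssim n^{\delta-1}$.

Now evaluate all resolvents at $F$, and let $g=1/R_{11}$. Differentiating the last identity in \eqref{eq:schur} twice shows that $R^3-\hat R^3$ is a linear combination of the matrices $g^{(c)}R^{1+a}e_1e_1^TR^{1+b}$ with $a+b+c=2$. By \eqref{eq:R2} and Lemma~\ref{lem:res}(d),
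\[
|g|\lesssim1,\quad|g'|\lesssim\sqrt P,\quad|g''|\lesssim P,\quad
\|Re_1\|^2\lesssim\frac1\eta,\quad\|R^2e_1\|^2\lesssim\frac P\eta,\quad\|R^3e_1\|^2\le P\tau .
\]
Hence $\|R^3-\hat R^3\|_1\lesssim\sqrt{P\tau/\eta}+P/\eta\lesssim\tau\sqrt\omega$. Taking traces and using \eqref{eq:cont} for $\hat A$, we obtain
\begin{equation}\label{eq:hatrho}
\hat R(F)^3/\tau=(1+O(\sqrt\omega))\hat\rho+O(n^{-2}),\qquad \|\rho-\hat\rho\|_1\lesssim\sqrt\omega .
\end{equation}
Here the factor commutes with $\hat\rho$, and the additive error has rank at most one.

Let $\gamma_0=R_{11}(F)$. Differentiating the second identity in \eqref{eq:schur} twice gives, for $j\ne1$,
\[
(R^3)_{1j}=\gamma_0(\hat R^3x)_j+(R^2)_{11}(\hat R^2x)_j+(R^3)_{11}(\hat Rx)_j .
\]
We have $\|\hat\rho x\|^2\le x^T\hat\rho x\le d_1^2n^{\delta-1}/d\lesssim n^{2\delta-1}$. By \eqref{eq:schur3} and \eqref{eq:hatrho}, also $\|\hat Rx\|^2\lesssim1/\eta$ and $\|\hat R^2x\|^2\lesssim\tau n^{2\delta-1}/\eta$. Together with $(R^2)_{11}\lesssim\sqrt P$ and $|(R^3)_{11}|\le P$, these bounds give
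\[
\sqrt n\,\|\rho e_1-\gamma_0\hat\rho x\|\lesssim n^{-1/10+3\delta}.
\]
The last term in \eqref{eq:schur3} is nonnegative and is bounded by Lemma~\ref{lem:res}(c). So \eqref{eq:cav2} holds with $\gamma_0$ in place of $\gamma$ and $O(n^{-1/10+3\delta})$ in place of $\Xi$.

Next we replace $\gamma_0$ by $\gamma$. We have $\gamma_0=\psi(F-x^T\hat R(F)x)$ and $|x^T(\hat R(F)-\hat R(\hat F))x|\lesssim\omega$. Hence
\[
|\gamma_0-\gamma|\lesssim\min\Big\{1,\ \omega+\frac1d\sum_{k\ne l}|\hat R_{kl}(\hat F)|\xi_k\xi_l\Big\}.
\]
Since $\|\hat R(\hat F)\|_F=1/\eta$, the last term has conditional mean at most $dn^{-1/5}$. Thus $\gamma_0-\gamma$ has $L_8$ norm $O(n^{-1/40+\delta})$ on the event that both graphs are good.

Finally, $n\rho_{11}$, $n\|\rho e_1\|^2$, $nx^T\hat\rho x$ and $n\|\hat\rho x\|^2$ are always at most $n^\delta(1+d_1^2)$, which has $L_8$ norm $O(n^{2\delta})$. One of the graphs fails to be good with probability $O(n^{-100\delta})$. By H\"older's inequality, the total error has $L_4$ norm
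\[
\lesssim n^{-1/10+3\delta}+n^{2\delta}\big(n^{-1/40+\delta}+n^{-100\delta/8}\big)\lesssim n^{-10\delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:state}}

Put $\tilde x=x-\E x$ and $y=\be^T\hat\rho\be$, where $\be$ is the constant unit vector on the $n-1$ remaining vertices. By \eqref{eq:F},
\begin{equation}\label{eq:mean}
n(\E x)^T\hat\rho\,(\E x)\le dy\lesssim1 .
\end{equation}

\step1{The fourth moment}
Rosenthal's inequality in Hilbert space states that $\E\|\sum Y_k\|^8\lesssim(\sum\E\|Y_k\|^2)^4+\sum\E\|Y_k\|^8$ for independent centered $Y_k$. With $Y_k=\tilde x_k\hat\rho^{1/2}e_k$, it gives
\[
\E\big[(n\tilde x^T\hat\rho\tilde x)^4\mid\hat A\big]\lesssim1+d^{-3}n^3\sum_k\hat\rho_{kk}^4 .
\]
Let $m_4=\E(n\rho_{11})^4<\infty$. Since $n^3\sum_k|\rho_{kk}^4-\hat\rho_{kk}^4|\le4n^{3\delta}\|\rho-\hat\rho\|_1$, exchangeability and \eqref{eq:cav1} give $\E\,n^3\sum_k\hat\rho_{kk}^4=m_4+o(1)$. By \eqref{eq:cav2} and \eqref{eq:mean}, $m_4\lesssim1+d^{-3}m_4$. Therefore
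\begin{equation}\label{eq:m4}
m_4\lesssim1,\qquad \E(n\tilde x^T\hat\rho\tilde x)^4\lesssim1,\qquad \E\,n\sum_k\hat\rho_{kk}^2\lesssim1 .
\end{equation}

\step2{The constant direction}
We claim that
\begin{equation}\label{eq:y}
\E y\lesssim d^{-3}.
\end{equation}
By exchangeability, $\E\,\be^T\rho\be=\E\,\one^T\rho e_1$. Applying \eqref{eq:cav1} to both sides gives
\[
\E y=\E[\gamma\,\one^T\hat\rho x]+O(n^{-10\delta}).
\]
Given a good $\hat A$, we have $\E[\gamma\mid\xi_k=1]=\bar\gamma+O(|r_k-\hat s|/d+p)$, where $\bar\gamma=\E[\psi(\hat F-T-\hat s/d)\mid\hat A]\gtrsim1$. Use Lemma~\ref{lem:res}(b) and $\|\hat\rho\one\|\le\sqrt{ny}$ to obtain
\[
\E[\gamma\,\one^T\hat\rho x\mid\hat A]=\frac{\varsigma p}{\sqrt d}\sum_k(\hat\rho\one)_k\,\E[\gamma\mid\hat A,\xi_k=1]
=\varsigma\sqrt d\,\Big(\tfrac{n-1}n\bar\gamma y+O(d^{-3/2}\sqrt y)\Big).
\]
Hence $\sqrt d\,\E y\lesssim\E y+d^{-1}\sqrt{\E y}+n^{-10\delta}$, which proves \eqref{eq:y}.

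\step3{Proof of (a)}
By \eqref{eq:mean} and \eqref{eq:y}, $dy$ is bounded and tends to zero in probability. With \eqref{eq:m4}, this shows that $nx^T\hat\rho x-n\tilde x^T\hat\rho\tilde x\to0$ in $L_2$. Also $T-\hat s\to0$ in probability. By Lemma~\ref{lem:res}(b), $\hat F-\hat s=1/\hat s+o(1)$ for good $\hat A$, so $\gamma-\hat s\to0$ in probability. Thus \eqref{eq:cav2} gives $n\rho_{11}-\hat s^2n\tilde x^T\hat\rho\tilde x\to0$ in $L_2$.

Now $\E\,n\rho_{11}\to1$, and $\E[n\tilde x^T\hat\rho\tilde x\mid\hat A]=1-p$ for good $\hat A$. Hence $\E\hat s^2\to1$. Since $0\le\hat s\le1+o(1)$, we get $\hat s\to1$ in probability. It follows that $\gamma\to1$ and $\hat F\to2$ in probability. Lemma~\ref{lem:cavity} transfers this to $R_{11}(F)$ and $F$, which proves (a). We also record that
\begin{equation}\label{eq:diag}
n\rho_{11}-n\tilde x^T\hat\rho\tilde x\to0\quad\text{in }L_2 .
\end{equation}

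\step4{A weighted quadratic form}
Condition on good minors $\hat A,\hat A'$, and write $\E_1$ for the expectation over $(\xi,\xi')$. Let
\begin{gather*}
\kappa=\Prob(\xi_k'=1\mid\xi_k=1)=1-t+tp,\\
J(u,u')=\E_1\big[\psi(\hat F-T-u)\,\psi(\hat F'-T'-u')\big],\qquad w=J(\hat s/d,\hat s'/d).
\end{gather*}
We consider two cases: $L=\hat\rho\hat\rho'$ for any $t$, and $L=\hat\rho$ with $t=0$ and $A'=A$. We claim that in both cases
\begin{equation}\label{eq:form}
\big|n\,\E_1[\gamma\gamma'x^TLx']-\kappa w\tr L\big|\lesssim d^{-3/2}\Big(n\sum_k(\hat\rho_{kk}^2+\hat\rho_{kk}'^{\,2})\Big)^{1/2}+d(y+y')+d^{-2}.
\end{equation}
By \eqref{eq:m4} and \eqref{eq:y}, the right side has expectation $O(d^{-3/2})$.

In both cases $\|L\|_F\le1$ and $|L_{kk}|\le\hat\rho_{kk}+\hat\rho'_{kk}$. Moreover, $|\be^TL\be|$, $\|L\be\|^2$ and $\|L^T\be\|^2$ are all at most $y+y'$. Put $a_k=(r_k,r_k')$ and $\bar a=(\hat s,\hat s')$, so that $\sum_k|a_k-\bar a|^2\lesssim n/d$. Expand $x^TLx'=d^{-1}\sum_{k,l}L_{kl}\xi_k\xi_l'$.

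For $k=l$, we have $\E_1\xi_k\xi_k'=\kappa p$. Removing the $k$-th summand changes $(T,T')$ only with probability $O(p)$. The diagonal terms therefore contribute
\[
\kappa\sum_kL_{kk}\big(J(a_k/d)+O(p)\big)=\kappa w\tr L+O\Big(\frac1d\sum_k|L_{kk}|\,|a_k-\bar a|+p\Big).
\]
By the Cauchy--Schwarz inequality, this error is bounded by the right side of \eqref{eq:form}.

For $k\ne l$, we have $\E_1\xi_k\xi_l'=p^2$. These terms contribute $\frac dn\sum_{k\ne l}L_{kl}(\Phi(a_k,a_l)+O(p))$, where
\[
\Phi(a_k,a_l)=\E_\beta\,J\Big(\frac{r_k+\beta r_l}d,\ \frac{\beta'r_k'+r_l'}d\Big)
\]
and $\beta,\beta'$ are independent $\mathrm{Ber}(\kappa)$ variables. The $O(p)$ errors, and adding back the terms with $k=l$, cost $O(d^2/n)$. The first and second derivatives of $\Phi$ are $O(d^{-1})$ and $O(d^{-2})$. Thus
\[
\Phi(a_k,a_l)=\Phi(\bar a,\bar a)+g_k+g_l^*+O\big(d^{-2}|a_k-\bar a|\,|a_l-\bar a|\big),\qquad \|g\|+\|g^*\|\lesssim\sqrt n\,d^{-3/2}.
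\]
The remainder matrix has Frobenius norm $O(nd^{-3})$. The off-diagonal contribution is therefore
\[
\lesssim d\big(|\be^TL\be|+d^{-3/2}(\|L\be\|+\|L^T\be\|)+d^{-3}\big)\lesssim d(y+y')+d^{-2}.
\]
This proves \eqref{eq:form}.

\step5{Proof of (b)}
Let $q=\E\tr(\rho\rho')$ and $\hat q=\tr(\hat\rho\hat\rho')\in[0,1]$. Note that $\hat q=0$ unless both minors are good. By exchangeability, \eqref{eq:cav1} and \eqref{eq:form},
\begin{equation}\label{eq:overlap}
q=n\,\E\langle\rho e_1,\rho'e_1\rangle=n\,\E[\gamma\gamma'x^T\hat\rho\hat\rho'x']+O(n^{-\delta})=\kappa\,\E[w\hat q]+O(d^{-3/2}).
\end{equation}
Let $v=\E_1\psi(\hat F-T-\hat s/d)^2$, which is a function of $\hat A$ alone. Then $w\le(v+v')/2$. The pair $(A,A')$ is symmetric in law, so $\E[w\hat q]\le\E[v\hat q]$.

To bound $\E[v\hat q]$, apply \eqref{eq:form} with $L=\hat\rho$. In that case $\kappa=1$, $\tr L=1$ and $w=v$. Since $\hat q$ is independent of $\xi$, we may multiply by $\hat q$ and average. Using then the lower bound in \eqref{eq:cav2}, followed by \eqref{eq:cav1},
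\begin{align*}
\E[v\hat q]&\le\E[\hat q\,n\gamma^2x^T\hat\rho x]+O(d^{-3/2})\\
&\le\E[\hat q\,n\rho_{11}]+O(d^{-3/2})\\
&\le\E[\tr(\rho\rho')\,n\rho_{11}]+O(d^{-3/2})=q+O(d^{-3/2}).
\end{align*}
The last equality uses exchangeability and $\tr\rho=1$ for good graphs. With \eqref{eq:overlap}, we get $(1-\kappa)q\lesssim d^{-3/2}$. As $1-\kappa=t(1-p)$, this proves (b).

\step6{Proof of (c)}
Let $\hat X=\hat F-(\bar d-2d_1/n)/d$, which depends only on $\hat A$, and let $\hat\Theta=\one(\hat A\text{ is good})\chi_n(\hat X)$. When both graphs are good, $|X-\hat X|\lesssim n^{\delta-1}$. Hence $\Theta-\hat\Theta\to0$ in probability. By \eqref{eq:m4} and \eqref{eq:diag},
\[
V_1-\hat\Theta\big(n\tilde x^T\hat\rho\tilde x-\E_1[n\tilde x^T\hat\rho\tilde x]\big)\to0\quad\text{in }L_2 ,
\]
and likewise for $V_1'$. The pairs $(\tilde x_k,\tilde x_k')$ are independent and centered, with $\E\tilde x_k^2\le1/n$ and $\E\tilde x_k^4\le1/(nd)$. Given the minors, the covariance of $n\tilde x^T\hat\rho\tilde x$ and $n\tilde x'^T\hat\rho'\tilde x'$ is thus at most, in absolute value,
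\[
\frac nd\sum_k\hat\rho_{kk}\hat\rho'_{kk}+2\Big|\sum_{k\ne l}\hat\rho_{kl}\hat\rho'_{kl}\Big|\le\Big(\frac nd+2\Big)\sum_k\hat\rho_{kk}\hat\rho'_{kk}+2\hat q .
\]
By \eqref{eq:m4}, \eqref{eq:cav1} and (b), its expectation is $O(d^{-1}+t^{-1}d^{-3/2})$, which tends to zero. This proves (c). \qed

\begin{thebibliography}{99}
\small
\bibitem{ADK21} J. Alt, R. Ducatez and A. Knowles. Extremal eigenvalues of critical Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} 49 (2021).
\bibitem{ADK22} J. Alt, R. Ducatez and A. Knowles. The completely delocalized region of the Erd\H os--R\'enyi graph. \emph{Electron. Commun. Probab.} 27 (2022).
\bibitem{ADK23} J. Alt, R. Ducatez and A. Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} 51 (2023).
\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012).
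\bibitem{BL} C. Bordenave and J. Lee. Noise sensitivity for the top eigenvector of a sparse random matrix. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{BLZ} C. Bordenave, G. Lugosi and N. Zhivotovskiy. Noise sensitivity of the top eigenvector of a Wigner matrix. \emph{Probab. Theory Related Fields} 177 (2020).
\bibitem{BH} P. Bourgade and J. Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.
\bibitem{Cha} S. Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.
\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin. Spectral statistics of Erd\H os--R\'enyi graphs II: Eigenvalue spacing and the extreme eigenvalues. \emph{Comm. Math. Phys.} 314 (2012).
\bibitem{HWZ} Yiyun He, K. Wang and Y. Zhu. Sparse Hanson--Wright inequalities with applications. arXiv:2410.15652.
\bibitem{HHW} Yukun He, J. Huang and X. Wang. Bulk universality of random regular graphs. arXiv:2610.08127.
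\bibitem{HK} Yukun He and A. Knowles. Fluctuations of extreme eigenvalues of sparse Erd\H os--R\'enyi graphs. \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem{HKM} Yukun He, A. Knowles and M. Marcozzi. Local law and complete eigenvector delocalization for supercritical Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} 47 (2019).
\bibitem{HeK} J. Henheik and A. Knowles. Bernoulli flow for Erd\H os--R\'enyi graphs. arXiv:2609.15566.
\bibitem{HLY} J. Huang, B. Landon and H.-T. Yau. Transition from Tracy--Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} 48 (2020).
\bibitem{HY} J. Huang and H.-T. Yau. Edge universality of sparse random matrices. arXiv:2206.06580.
\bibitem{Lee} J. Lee. Higher order fluctuations of extremal eigenvalues of sparse random matrices. arXiv:2108.11634.
\bibitem{LS} J. O. Lee and K. Schnelli. Local law and Tracy--Widom limit for sparse random matrices. \emph{Probab. Theory Related Fields} 171 (2018).
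\bibitem{LR} J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43 (2015).
\bibitem{SS} W. Schudy and M. Sviridenko. Concentration and moment inequalities for polynomials of independent random variables. \emph{Proc. SODA} (2012).
\bibitem{TY} K. Tikhomirov and P. Youssef. Outliers in spectrum of sparse Wigner matrices. \emph{Random Structures Algorithms} 58 (2021).
\end{thebibliography}

\end{document}
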